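# A short proof of the McCoy–Tropp demixing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCoy and Tropp determined when convex demixing succeeds and when it fails under a random orthogonal basis. Their proof rests on the spherical kinematic formula, the Gauss–Bonnet relation and a lemma on touching cones. We give a short proof that uses none of these. It comes from one observation: the infimum of a rotation-invariant random convex function over a cone has the same law as its infimum over a subspace of random dimension. Applying this twice reduces the theorem to the case of two subspaces.

## 1. The theorem

A *cone* is a convex subset of $\mathbb R^d$ that contains $0$ and is invariant under positive scaling. It need not be closed. Its polar is $C^\circ=\{u:\langle u,c\rangle\le0\text{ for all }c\in C\}$. We write $E_k$ for the span of the first $k$ coordinate vectors. Throughout, $Q$ is Haar distributed on $O(d)$, and $g$ is an independent standard Gaussian vector.

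**Intrinsic volumes.** For a polyhedral cone $C$ and $0\le k\le d$, let $v_k(C)$ be the probability that the point of $C$ nearest to $g$ lies in the relative interior of a $k$-dimensional face.

For a general cone, $v_k(C)=v_k(\overline C)$ is defined by polyhedral approximation. Concretely, take a dense sequence $c_1,c_2,\dots$ in $C$, and let $C_n$ be the cone generated by $c_1,\dots,c_n$. We call $(C_n)$ an *exhaustion* of $C$. Then $v_k(C)=\lim_n v_k(C_n)$. The remark in Section 3 checks that this is well defined.

Let $V_C$ denote a random integer, independent of everything else, with $\mathbb P(V_C=k)=v_k(C)$. Our $v_{i+1}$ is the $v_i$ of [MT].

**Decay thresholds.** Consider cones $C^{(d)}\subset\mathbb R^d$, for $d$ in an infinite set.

- A number $\theta_\star\in[0,1]$ is an *upper decay threshold at level* $\psi\ge0$ if, for each $\theta>\theta_\star$, there is $\varepsilon>0$ such that $v_{i+1}(C^{(d)})\le e^{-(\psi+\varepsilon)d}$ for all large $d$ and all $i\ge\lceil\theta d\rceil$. The default level is $0$.
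- A number $\kappa_\star\in[0,1]$ is a *lower decay threshold* if, for each $\kappa<\kappa_\star$, there is $\varepsilon>0$ such that $v_{i+1}(C^{(d)})\le e^{-\varepsilon d}$ for all large $d$ and all $i\le\lceil\kappa d\rceil$.

From now on we suppress the superscript $d$. *Exponentially small* means at most $e^{-\varepsilon d}$ for some $\varepsilon>0$ and all large $d$.

**Demixing.** In each dimension, fix proper convex functions $f,h$ and vectors $x_0,y_0$. The program

$$
\text{minimize } f(x)\quad\text{subject to}\quad h(y)\le h(y_0),\quad x+Qy=x_0+Qy_0
$$

*succeeds* if $(x_0,y_0)$ is its unique optimal point, and *fails* otherwise. Its feasible cones are

$$
C=\bigcup_{t>0}\{\delta:f(x_0+t\delta)\le f(x_0)\},\qquad
K=\bigcup_{t>0}\{\delta:h(y_0+t\delta)\le h(y_0)\}.
$$

**Theorem 1** (McCoy–Tropp [MT, Theorems 4.2, 4.3 and 4.11]).

**(a)** *If the feasible cones have upper decay thresholds with $\theta_C+\theta_K<1$, then the probability of failure is exponentially small.*

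**(b)** *If they have lower decay thresholds with $\kappa_C+\kappa_K>1$, then the probability of success is exponentially small.*

**(c)** *In each dimension, let $\mathcal C$ and $\mathcal K$ each be a family of mutually congruent cones, with $|\mathcal C|\le e^{(\psi+o(1))d}$ and $|\mathcal K|\le e^{(\psi'+o(1))d}$. Suppose their members have upper decay thresholds $\theta_C,\theta_K$ at level $\psi+\psi'$, with $\theta_C+\theta_K<1$. Then the probability that $C\cap QK\ne\{0\}$ for some $C\in\mathcal C$, $K\in\mathcal K$ is exponentially small.*

Parts (a) and (b) are the main results of [MT], and (c) is its uniform guarantee. We prove all three.

## 2. Earlier proofs and what is new

McCoy and Tropp quote the kinematic formula for $\mathbb P(C\cap QK\neq\{0\})$ from [SW, §6.5]. Amelunxen, Lotz, McCoy and Tropp [ALMT] later showed that $V_C$ concentrates around its mean, and so located the phase transition in general. They start from the same formula.

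That formula has proofs through characterization theorems for curvature and support measures, due to Glasauer (see [SW, Am]). One can now also approach it through the spherical Hadwiger theorem [Kn, WW, Lo], itself a substantial result.

The simplest complete route to Theorem 1 that I know uses the elementary proof of the polyhedral kinematic formula by Amelunxen and Lotz [AL]; see also Schneider [Sch, §§3–4]. That route requires:

1. a description of the faces and normal cones of $C\cap QK$, with almost sure transversality for pairs of faces;
2. integral formulas for the solid angles of random intersections and sums, combined for each pair of faces;
3. the Gauss–Bonnet relation, to turn intrinsic volumes into intersection probabilities;
4. an extension to general closed cones, and a touching lemma for cones that are not closed;
5. separate arguments when one or both cones are subspaces.

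**The new contribution is a proof that replaces this chain by Lemma 2, applied twice to one explicit convex function.** We only look at the faces of one fixed cone. Subspaces need no separate treatment, and success and failure follow from the same identity. The only background is basic convex analysis and the invariance of Haar and Gaussian measure.

Several ingredients have precedents. Averaging over rotations that preserve the span of a face is the method of [AL]. Here it is applied once, to a minimizer and its gradient. The case $\varphi(x)=|x-g|^2$ of Lemma 2 is the classical chi-bar-squared, or conic Steiner, formula; see [MT2]. I have not found the general lemma in the literature. Gaussian affine constraints like the one in Section 4 appear in [AB]. The inequality in Proposition 3 is known to follow from the kinematic formula (compare [ALMT, §5]), so only its proof is new.

## 3. Replacing a cone by a subspace

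Call a random convex function $\varphi:\mathbb R^d\to[0,\infty)$ *isotropic* if $\varphi\circ U$ has the same law as $\varphi$ for every $U\in O(d)$. Finite convex functions are continuous, so the infima below can be taken over countable sets and are measurable.

**Lemma 2.** *For every isotropic $\varphi$, every cone $C$ and every Borel set $A\subset\mathbb R$,*

$$
\mathbb P\Big(\inf_C\varphi\in A\Big)=\sum_{k=0}^d v_k(C)\,\mathbb P\Big(\inf_{E_k}\varphi\in A\Big).\tag{1}
$$

**Proof.** *Step 1: $C$ is polyhedral, and $\varphi$ is smooth and strongly convex.*

On the rotation-invariant event $\nabla\varphi(0)=0$, all the infima equal $\varphi(0)$. Conditioning on its complement, we may assume that $\nabla\varphi(0)$ and the global minimizer $z$ of $\varphi$ are both nonzero. Each of these vectors has a rotation-invariant law, so it almost surely avoids any fixed proper subspace.

Let $x_C$ be the minimizer of $\varphi$ on $C$. Fix a face $F$ of $C$, with span $L$ of dimension $k$, and put

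$$
x=\operatorname*{argmin}_L\varphi\in L,\qquad u=-\nabla\varphi(x)\in L^\perp,\qquad m=\varphi(x).
$$

The first-order optimality condition reads

$$
x_C\in\operatorname{relint}F\iff x\in\operatorname{relint}F\ \text{ and }\ u\in C^\circ,\tag{2}
$$

and in that case $x_C=x$. Indeed, if $x_C\in\operatorname{relint}F$, then $x_C$ is a local minimizer on $L$ and so equals $x$. Since $x+tc\in C$ for $c\in C$ and $t>0$, we also get $\langle u,c\rangle\le0$. Conversely, the right side of (2) gives $\varphi(c)\ge m-\langle u,c-x\rangle\ge m$ for all $c\in C$.

Almost surely $x\ne0$ unless $L=\{0\}$, because $x=0$ forces $\nabla\varphi(0)\in L^\perp$. Likewise, almost surely $u\ne0$ unless $L^\perp=\{0\}$, because $u=0$ forces $z\in L$.

Now let $U$ be Haar distributed on $O(L)\times O(L^\perp)$, independently of $\varphi$. Replacing $\varphi$ by $\varphi\circ U^{-1}$ preserves its law and turns $(x,u,m)$ into $(Ux,Uu,m)$. Hence the directions of $x$ in $L$ and of $u$ in $L^\perp$ are uniform, independent of each other, and jointly independent of $m$. (In a zero-dimensional space the vector is simply $0$.)

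The event (2) depends only on these directions. It is therefore independent of $m$, and its probability $p_F$ does not depend on the law of $\varphi$. By isotropy, $m$ has the law of $\inf_{E_k}\varphi$. Thus

$$
\mathbb P\Big(x_C\in\operatorname{relint}F,\ \inf_C\varphi\in A\Big)=p_F\,\mathbb P\Big(\inf_{E_k}\varphi\in A\Big).
$$

The choice $\varphi=|\cdot-g|^2$ shows that $\sum_{\dim F=k}p_F=v_k(C)$. The relative interiors of the faces partition $C$, so summing over $F$ proves (1).

*Step 2: the general case.* Take an exhaustion $(C_n)$ of $C$ and a smooth, radial, compactly supported probability density $\rho$. Set

$$
\varphi_n(x)=\int\varphi(x+w/n)\,\rho(w)\,dw+|x|^2/n .
$$

These functions are isotropic, smooth and strongly convex. They converge pointwise to $\varphi$, and $\varphi_n\ge\varphi$ by Jensen's inequality. Since the cones $C_n$ increase to a dense subset of $C$,

$$
\inf_{C_n}\varphi_n\to\inf_C\varphi,\qquad \inf_{E_k}\varphi_n\to\inf_{E_k}\varphi .
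$$

By Step 1, the identity of probability measures (1) holds for $(C_n,\varphi_n)$. Take weak limits on both sides. ∎

*Remark.* Step 1 also shows that $v_k(C)$ is well defined, so no theory is hidden in the definition. With $\varphi=|\cdot-g|^2$ it gives

$$
\mathbb E\,e^{-s\operatorname{dist}(g,C_n)^2}=\sum_k v_k(C_n)(1+2s)^{-(d-k)/2}\qquad(s\ge0).
$$

The left side converges to a limit that depends only on $\overline C$. The right side is a polynomial of degree at most $d$ in $(1+2s)^{-1/2}$, so its coefficients also converge to limits that depend only on $\overline C$.

## 4. Two cones

Put

$$
\tau(C,K)=\sum_{i+j>d}v_i(C)v_j(K)=\mathbb P(V_C+V_K>d).
$$

**Proposition 3.** *For all cones $C,K\subset\mathbb R^d$,*

$$
\tau(C,K)\le\mathbb P\big(C\cap QK\ne\{0\}\big)\le2\,\tau(C,K).
$$

**Proof.** First let $C$ and $K$ be closed. Define

$$
\Phi(x,y)=|x-Qy|+|\langle g,x\rangle-1|,\qquad J(C,K)=\inf_{x\in C,\ y\in K}\Phi(x,y).
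$$

The value $J$ detects intersection, in the following sense.

- **(i)** If $C\cap QK=\{0\}$, then $J(C,K)>0$. Indeed, compactness gives $c>0$ with $|x-Qy|\ge c|x|$ on $C\times K$. So $\Phi\to0$ would force both $x\to0$ and $\langle g,x\rangle\to1$.
- **(ii)** If $C\cap QK$ contains some $x\neq0$, then rescaling $x$ shows that $J(C,K)=0$ whenever $\langle g,x\rangle>0$. Given $Q$, this has probability $1/2$.

Consequently

$$
\mathbb P\big(J(C,K)=0\big)\le\mathbb P\big(C\cap QK\ne\{0\}\big)\le2\,\mathbb P\big(J(C,K)=0\big).
$$

The function $\Phi$ is nonnegative and jointly convex. Substituting $Ux$ for $x$ amounts to replacing $(Q,g)$ by $(U^{\mathsf T}Q,U^{\mathsf T}g)$. Substituting $Uy$ for $y$ amounts to replacing $Q$ by $QU$. Neither substitution changes the law of $\Phi$. Therefore

$$
x\mapsto\inf_{y\in K}\Phi(x,y)\qquad\text{and}\qquad y\mapsto\inf_{x\in E_i}\Phi(x,y)
$$

are isotropic random convex functions. Applying Lemma 2 to each in turn, with $A=\{0\}$, gives

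$$
\mathbb P\big(J(C,K)=0\big)=\sum_{i,j}v_i(C)\,v_j(K)\,\mathbb P\big(J(E_i,E_j)=0\big).
$$

If $i+j>d$, then $E_i\cap QE_j$ contains a line. Almost surely $g$ is not orthogonal to that line, so $J(E_i,E_j)=0$. If $i+j\le d$, then $E_i\cap QE_j=\{0\}$ almost surely, since $QE_j$ is distributed as the span of $j$ independent Gaussian vectors. In that case $J(E_i,E_j)>0$ by (i). Hence

$$
\mathbb P\big(J(C,K)=0\big)=\tau(C,K),\tag{3}
$$

which proves the proposition for closed cones.

For general cones, take exhaustions $(C_n)$ and $(K_n)$. Let $N$ be the Borel event that $\overline C\cap Q\overline K\ne\{0\}$ but $C_n\cap QK_n=\{0\}$ for every $n$. Since $J(\overline C,\overline K)\le J(C_n,K_n)$, statements (i), (ii) and (3) give

$$
\tfrac12\,\mathbb P(N)\le\mathbb P\big(J(\overline C,\overline K)=0<J(C_n,K_n)\big)=\tau(C,K)-\tau(C_n,K_n)\longrightarrow0 .
$$

The events $C\cap QK\ne\{0\}$ and $\overline C\cap Q\overline K\ne\{0\}$ agree outside the null set $N$. So the former is measurable for completed Haar measure and obeys the same bounds. ∎

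The last paragraph shows that taking closures does not change the intersection probability. McCoy and Tropp remark that this fact "appears to have no simple proof from first principles" [MT, Remark 4.5].

## 5. Proof of Theorem 1

The solutions of the equality constraint are the pairs $(x_0+\delta,\ y_0-Q^{\mathsf T}\delta)$. So the program fails exactly when the convex sets

$$
\{\delta:f(x_0+\delta)\le f(x_0)\}\quad\text{and}\quad\{\delta:h(y_0-Q^{\mathsf T}\delta)\le h(y_0)\}
$$

share a nonzero point. Both sets contain $0$, and they generate the cones $C$ and $-QK$. A common point of these cones can be scaled down into both sets. Thus failure is the event $C\cap(-Q)K\ne\{0\}$. Since $-Q$ is Haar distributed, Proposition 3 applies to it.

For any real $t$, Proposition 3 and a union bound give

$$
\mathbb P\big(C\cap QK\ne\{0\}\big)\le2\,\mathbb P(V_C>td)+2\,\mathbb P\big(V_K>(1-t)d\big),\tag{4}
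$$

$$
\mathbb P\big(C\cap QK=\{0\}\big)\le\mathbb P(V_C\le td)+\mathbb P\big(V_K\le(1-t)d\big).\tag{5}
$$

**(a)** Choose $t$ with $\theta_C<t<1-\theta_K$, and then $\theta\in(\theta_C,t)$. For large $d$, every $k>td$ satisfies $k-1\ge\lceil\theta d\rceil$. Hence $\mathbb P(V_C>td)\le(d+1)e^{-\varepsilon d}$ for some $\varepsilon>0$. The same argument applies to $K$, because $1-t>\theta_K$. So (4) is exponentially small.

**(b)** Choose $t$ with $1-\kappa_K<t<\kappa_C$. By the definition of the lower thresholds, each term on the right of (5) is at most $(d+1)e^{-\varepsilon d}$ for some $\varepsilon>0$ and all large $d$.

**(c)** The argument for (a), at level $\psi+\psi'$, bounds (4) by $4(d+1)e^{-(\psi+\psi'+\varepsilon)d}$. The bound is the same for all pairs in $\mathcal C\times\mathcal K$, because congruent cones have equal intrinsic volumes. A union bound over the at most $e^{(\psi+\psi'+o(1))d}$ pairs completes the proof. ∎
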